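# A short proof of global well-posedness near local energy minimizers for a Navier–Stokes–Cahn–Hilliard system with chemotaxis

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Wu proved that a three-dimensional Navier–Stokes–Cahn–Hilliard system with chemotaxis, reaction and singular potential has unique global strong solutions near every local minimizer of the free energy. These solutions stay near the minimizer and converge. We give a short proof from classical facts. After a linear change of unknown, one Lipschitz estimate yields local existence, uniqueness, continuation and smoothing. A single continuity argument then finishes the proof. We also obtain a weaker smallness condition and a convergence rate in a stronger norm.

## 1. The theorem

### Setting

Let $\Omega\subset\mathbb R^3$ be a bounded $C^4$ domain. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, $\bar f$ for the mean of $f$, and $f^\circ=f-\bar f$. Put $H^{-1}=(H^1)'$ and $H^k_N=\{f\in H^k:\partial_nf=0\}$ for $k=2,3$. Let $\mathcal Nf$ be the mean-zero Neumann solution of $-\Delta\mathcal Nf=f^\circ$. The usual solenoidal spaces are $L^2_{\rm div}$ and $H^1_{0,\rm div}$. The Leray projection is $P$, and $Dv$ is the symmetric gradient.

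The system is

$$
\begin{aligned}
&\partial_tv+v\cdot\nabla v-\operatorname{div}(2\nu(\varphi)Dv)+\nabla p=(\mu+\chi\sigma)\nabla\varphi,\qquad \operatorname{div}v=0,\\
&\partial_t\varphi+v\cdot\nabla\varphi=\Delta\mu-\alpha(\bar\varphi-c_0),\qquad \mu=-\Delta\varphi+\Psi'(\varphi)-\chi\sigma+\beta\mathcal N\varphi,\\
&\partial_t\sigma+v\cdot\nabla\sigma=\Delta(\sigma-\chi\varphi),\\
&v=0,\quad\partial_n\varphi=\partial_n\mu=\partial_n\sigma=0\quad\text{on }\partial\Omega .
\end{aligned}\tag{1}
$$

Our assumptions, which follow from (H1)–(H4) of [1], are:

- $\alpha\ge0$, $\beta,\chi\in\mathbb R$, $c_0\in(-1,1)$, and $\nu\in C^2([-1,1])$ is positive.
- $\Psi\in C([-1,1])$ is real analytic in $(-1,1)$, and $\Psi'(s)\to\pm\infty$ as $s\to\pm1$.
- $\Psi_0(s)=\Psi(s)+\theta_0s^2/2$ is convex for some $\theta_0$.

The free energy is $\mathcal F(\varphi,\sigma)=G(\varphi)+\frac12\|\sigma-\chi\varphi\|^2$, where

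$$
G(\varphi)=\int_\Omega\Big(\frac12|\nabla\varphi|^2+\Psi(\varphi)-\frac{\chi^2}2\varphi^2+\frac\beta2\varphi\,\mathcal N\varphi\Big)dx .
$$

Fix $m_2\in\mathbb R$. A *local minimizer* is a local minimizer of $\mathcal F$, not necessarily strict, on

$$
\{(\varphi,\sigma)\in H^1\times L^2:\ |\varphi|\le1,\ \bar\varphi=c_0,\ \bar\sigma=m_2\}.
$$

A *strong solution* satisfies $|\varphi|<1$ and (1) almost everywhere, and on compact time intervals

$$
\begin{aligned}
v&\in C_tH^1_{0,\rm div}\cap L^2_tH^2\cap H^1_tL^2,&\varphi&\in C_tH^3\cap L^2_tH^4\cap H^1_tH^1,\\
\mu&\in C_tH^1\cap L^2_tH^3\cap H^1_tH^{-1},&\sigma&\in C_tH^1\cap L^2_tH^2\cap H^1_tL^2,
\end{aligned}
$$

with $p\in L^2_tH^1$ and $\bar p=0$.

**Theorem.** *Let $(\varphi_*,\sigma_*)$ be a local minimizer. There are $\delta>0$, $\kappa\in(0,\frac12)$ and, for every $\epsilon>0$, a number $\eta>0$ with the following property. Let $(v_0,\varphi_0,\sigma_0)\in H^1_{0,\rm div}\times H^3_N\times H^1$, with $\bar\sigma_0=m_2$, and with $\bar\varphi_0=c_0$ if $\alpha=0$. Assume*

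$$
\|v_0\|\,\|\nabla v_0\|+\|\varphi_0-\varphi_*\|_{H^2}+\|\sigma_0-\sigma_*\|\le\eta.\tag{2}
$$

**(a)** *System (1) has a unique global strong solution with these data. For all $t\ge0$,*

$$
\|\varphi(t)\|_{C(\overline\Omega)}\le1-\delta,\qquad\|\varphi(t)-\varphi_*\|_{H^2}+\|\sigma(t)-\sigma_*\|\le\epsilon .
$$

**(b)** *There is a stationary solution $(0,\varphi_\infty,\sigma_\infty)$, with $\varphi_\infty,\sigma_\infty\in H^3_N$, $\bar\varphi_\infty=c_0$ and $\bar\sigma_\infty=m_2$, such that*

$$
\|v(t)\|_{H^1}+\|\varphi(t)-\varphi_\infty\|_{H^3}+\|\sigma(t)-\sigma_\infty\|_{H^1}\le C_0(1+t)^{-\kappa/(1-2\kappa)} .
$$

*The constant $C_0$ depends on the data only through their norm in $H^1\times H^3\times H^1$.*

### Relation to the statement of He and Wu

Parts (a) and (b) contain Theorems 2.1 and 2.2 of [1] as they are proved there. Two hypotheses are implicit in the wording of [1].

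1. The smallness conditions in [1] are $\|v_0\|\le\eta_1$, $\|\varphi_0-\varphi_*\|_{H^2}\le\eta_2$ and $\|\sigma_0-\sigma_*\|\le\eta_3$. The proof first fixes a bound $M_0$ for the data in $H^1\times H^3\times H^1$, and all three $\eta_i$ depend on $M_0$ (see §5.1 and the end of the proof of Lemma 5.1 there). We may take $\eta_1=\eta/(3M_0)$ and $\eta_2=\eta_3=\eta/3$.

   Neither proof removes the dependence of $\eta_1$ on $\|\nabla v_0\|$. For constant $\varphi$ and $\sigma$, (1) is the unforced Navier–Stokes system. By scaling, removing this dependence would be a large-data regularity theorem for that system.

2. If $\alpha=0$, then $\bar\varphi$ is conserved and $c_0$ does not occur in (1). Theorem 2.2 of [1] asserts $\bar\varphi_\infty=c_0$ for every solution in Theorem 2.1, which presupposes $\bar\varphi_0=c_0$. The final remark removes this condition from (a) for strict minimizers. For $\alpha>0$ no such condition is imposed.

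### Previous work

For Model H, stability of local minimizers is due to Abels [2]; see also [3] for regular potentials. For system (1), the only proof I know is that of He and Wu [1]. Their later paper [4] treats weak solutions and reuses the convergence argument of [1].

The proof in [1] has five parts:

- Local solutions are built through three approximations: semi-Galerkin, viscous Cahn–Hilliard, and regularized data.
- Uniqueness is proved separately in dual norms.
- Regularity of minimizers is imported from the theory of an auxiliary viscous evolution problem.
- Solutions are extended by induction over time steps, using a quintic differential inequality and a choice of good restarting times.
- Convergence uses a covering of the $\omega$-limit set, and the rate requires a further energy estimate.

The extension scheme goes back to Lin and Liu [5]; see also [6]. It is still the method used in the 2026 papers [7, 8] on related models.

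### What is new

None of these five parts is needed here. Minimizers are separated from $\pm1$ by a truncation. The unknown $\zeta=\varphi-\chi(1-\Delta)^{-1}\sigma$ makes the principal part of (1) diagonal and self-adjoint, and the natural solution space is then exactly the class of strong solutions.

The key point is estimate (8) below. It is *linear* in the difference of two states, and its coefficient involves only one of them. Taking that state to be an equilibrium gives both continuation and convergence in the strong norm.

The statement also improves on [1]. Condition (2) does not involve $\|\varphi_0\|_{H^3}$ or $\|\sigma_0\|_{H^1}$, and it is scale invariant in $v_0$. The rate holds in $H^1\times H^3\times H^1$ rather than $L^2\times H^1\times L^2$, with one exponent for all nearby solutions.

Several ideas are borrowed. The reduced energy $G$ and the mass correction in Step 1 come from [1]. Lemma 2 and the length estimate in Step 2 follow Łojasiewicz [9] and Simon [10]. The product $\|v\|\|\nabla v\|$ goes back to Leray [11]. Contraction arguments in maximal regularity spaces are standard; see [12] for a related model.

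### Tools

We use the Sobolev, Poincaré and Korn inequalities, elliptic regularity for the Neumann Laplacian, the spectral theorem, and the analytic inverse function theorem in Banach spaces. We also use three classical facts.

- **Stokes system** [13]. A functional on $H^1_0(\Omega)^3$ that vanishes on $H^1_{0,\rm div}$ is the gradient of an $L^2$ function. If $v\in H^1_{0,\rm div}$, $q\in L^2$ and $-\Delta v+\nabla q\in L^2$, then $v\in H^2$.
- **Łojasiewicz inequality** [9]. If $\gamma$ is real analytic near $0\in\mathbb R^n$ and $\gamma(0)=0$, then $|\gamma|^{1-\kappa}\le C|\nabla\gamma|$ near $0$ for some $\kappa\in(0,\frac12)$.
- **Ehrling's lemma.** If $W\hookrightarrow V$ is compact and $|\cdot|$ is a continuous norm on $V$, then $\|z\|_V^2\le\tau\|z\|_W^2+C_\tau|z|^2$ for every $\tau>0$.

Constants $c,C>0$ depend only on $\Omega$, the coefficients and the minimizer.

## 2. The energy near the minimizer

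Put $w=\sigma-\chi\varphi$ and $w_*=m_2-\chi c_0$. The $L^2$-gradient of $G$ is

$$
G'(\varphi)=-\Delta\varphi+\Psi'(\varphi)-\chi^2\varphi+\beta\mathcal N\varphi=\mu+\chi w.\tag{3}
$$

**Lemma 1.** *We have $\sigma_*=\chi\varphi_*+w_*$, $\|\varphi_*\|_{L^\infty}<1$ and $\varphi_*\in H^3_N$. The function $G'(\varphi_*)$ is constant.*

*Proof.* Varying $\sigma$ shows that $\sigma_*-\chi\varphi_*$ is constant, hence equal to $w_*$. Let $\mathcal K_s=\{\varphi\in H^1:|\varphi|\le1,\ \bar\varphi=s\}$. The competitors $(\varphi,\chi\varphi+w_*)$ show that $\varphi_*$ locally minimizes $G$ on $\mathcal K_{c_0}$.

Put $h=(\theta_0+\chi^2)\varphi_*-\beta\mathcal N\varphi_*\in L^\infty$ and consider the convex functional

$$
J(\varphi)=\int_\Omega\Big(\frac12|\nabla\varphi|^2+\Psi_0(\varphi)-h\varphi\Big)dx .
$$

For $\varphi\in\mathcal K_{c_0}$ and small $t>0$,

$$
0\le G(\varphi_*+t(\varphi-\varphi_*))-G(\varphi_*)\le t\,(J(\varphi)-J(\varphi_*))+O(t^2).
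$$

So $\varphi_*$ minimizes $J$ on $\mathcal K_{c_0}$. The function $s\mapsto\inf_{\mathcal K_s}J$ is finite and convex on $[-1,1]$, so it has a supporting line at $c_0$. Hence, for some $\lambda\in\mathbb R$, $\varphi_*$ minimizes $J(\varphi)-\lambda\int\varphi$ over all $\varphi\in H^1$ with $|\varphi|\le1$.

Choose $k\in(0,1)$ with $\pm\Psi_0'(\pm s)>\|h+\lambda\|_{L^\infty}$ for $k\le s<1$. Truncating $\varphi_*$ at $\pm k$ does not increase the Dirichlet integral. It strictly decreases $\Psi_0(\varphi_*)-(h+\lambda)\varphi_*$ wherever $|\varphi_*|>k$. Therefore $|\varphi_*|\le k$.

All small smooth variations are now admissible. Thus $\varphi_*$ is a weak Neumann solution of $-\Delta\varphi_*=h+\lambda-\Psi_0'(\varphi_*)\in H^1$. This gives $\varphi_*\in H^3_N$ and $G'(\varphi_*)=\lambda$. ∎

Let $2\delta=1-\|\varphi_*\|_{L^\infty}$ and

$$
\mathcal B=\{\varphi\in H^2_N:\|\varphi-\varphi_*\|_{H^2}<r\}.
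$$

We shall decrease $r$ finitely many times. For small $r$, every $\varphi\in\mathcal B$ satisfies $|\varphi|\le1-\delta$, and

$$
G(\varphi)\ge G(\varphi_*)\qquad\text{if }\varphi\in\mathcal B,\ \bar\varphi=c_0.\tag{4}
$$

The space $H^2$ is a Banach algebra. Apply Cauchy's formula $\Psi^{(j)}(\varphi)=\frac1{2\pi i}\oint\Psi^{(j)}(z)(z-\varphi)^{-1}dz$ on a contour closely surrounding $[-1+\delta,1-\delta]$. It shows that $\varphi\mapsto\Psi^{(j)}(\varphi)$ is analytic from $\mathcal B$ to $H^2$. For small $r$ and $j\le2$, these maps are therefore bounded and Lipschitz. So are $G:\mathcal B\to\mathbb R$ and $G':\mathcal B\to L^2$. By the chain rule, $\varphi\mapsto\nu(\varphi)$ is Lipschitz from $\mathcal B$ to $W^{1,6}$.

**Lemma 2.** *There is $\kappa\in(0,\frac12)$ such that, for small $r$,*

$$
|G(\varphi)-G(\varphi_*)|^{1-\kappa}\le C\|G'(\varphi)^\circ\|\qquad\text{if }\varphi\in\mathcal B,\ \bar\varphi=c_0.\tag{5}
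$$

*Proof.* Let $X$ and $Y$ be the mean-zero subspaces of $H^2_N$ and $L^2$. For small $\psi\in X$, put

$$
E(\psi)=G(\varphi_*+\psi)-G(\varphi_*),\qquad M(\psi)=G'(\varphi_*+\psi)^\circ\in Y.
$$

These maps are analytic, $E'(\psi)=(M(\psi),\cdot)$, and $M(0)=0$.

The operator $M'(0)$ is $-\Delta$ plus a bounded symmetric operator on $Y$. It is thus self-adjoint with compact resolvent. Let $\Pi$ be the orthogonal projection onto its finite-dimensional kernel. Then $M'(0)+\Pi:X\to Y$ is invertible, so $M+\Pi$ has an analytic local inverse $\Theta$. Let $\gamma$ be the restriction of $E\circ\Theta$ to the kernel.

Put $\psi^\sharp=\Theta(\Pi\psi)$. Since $\psi=\Theta(M(\psi)+\Pi\psi)$, we have $\|\psi-\psi^\sharp\|_X\le C\|M(\psi)\|$. Hence $\|M\|\le C\|M(\psi)\|$ on the segment from $\psi$ to $\psi^\sharp$. It follows that

$$
|E(\psi)-\gamma(\Pi\psi)|\le C\|M(\psi)\|^2,\qquad|\nabla\gamma(\Pi\psi)|\le C\|M(\psi^\sharp)\|\le C\|M(\psi)\|.
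$$

The Łojasiewicz inequality for $\gamma$ now gives (5), because $2(1-\kappa)>1$. ∎

## 3. One estimate and the local theory

### Diagonalizing the system

Let $B=1-\Delta$ with Neumann boundary conditions, and set

$$
\zeta=\varphi-\chi B^{-1}\sigma,\qquad g(\varphi)=\Psi'(\varphi)-\varphi+\beta\mathcal N\varphi,\qquad\text{so that}\quad\mu=B\zeta+g(\varphi).
$$

Our unknown is $u=(v,\zeta,\sigma)$, and $\varphi$ always stands for $\zeta+\chi B^{-1}\sigma$. Given two states, $[f]=f_1-f_2$ denotes the difference of the corresponding values of a quantity $f$.

We have $\nabla[\Psi'(\varphi)]=\Psi''(\varphi_1)\nabla[\varphi]+[\Psi''(\varphi)]\nabla\varphi_2$. Since $H^2$ is an algebra,

$$
\|[g(\varphi)]\|_{H^3}\le C(1+\|\varphi_2\|_{H^3})\|[\varphi]\|_{H^3}\qquad(\varphi_1,\varphi_2\in\mathcal B\cap H^3).\tag{6}
$$

Also $\partial_ng(\varphi)=0$, so $g$ maps $\mathcal B\cap H^3$ continuously into $H^3_N$.

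Put $\nu_*=\nu(\varphi_*)\in C^1(\overline\Omega)$. Let $S$ be the positive self-adjoint operator on $L^2_{\rm div}$ defined by the form $\int2\nu_*|Dv|^2$ on $H^1_{0,\rm div}$. If $Sv=f$, then $-\operatorname{div}(2\nu_*Dv)+\nabla q=f$ for some $q\in L^2$. The usual device of dividing by the viscosity gives

$$
-\Delta v+\nabla(q/\nu_*)=\nu_*^{-1}(f+2Dv\,\nabla\nu_*)+q\nabla\nu_*^{-1}\in L^2 .
$$

So $S$ has domain $H^2\cap H^1_{0,\rm div}$, and $\|Sv\|\simeq\|v\|_{H^2}$ by the open mapping theorem.

The operator $A=\operatorname{diag}(S,B^2,B)$ on $H=L^2_{\rm div}\times H^1\times L^2$ is positive and self-adjoint, with compact inverse. Put

$$
\begin{aligned}
V&=\operatorname{dom}A^{1/2}=H^1_{0,\rm div}\times H^3_N\times H^1,\\
W&=\operatorname{dom}A=(H^2\cap H^1_{0,\rm div})\times B^{-1}H^3_N\times H^2_N,
\end{aligned}
$$

with norms $\|A^{1/2}u\|_H$ and $\|Au\|_H$. By elliptic regularity,

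$$
\|u\|_V\simeq\|v\|_{H^1}+\|\varphi\|_{H^3}+\|\sigma\|_{H^1},\qquad\|v\|_{H^2}+\|\varphi\|_{H^4}+\|\sigma\|_{H^2}\le C\|u\|_W .
$$

We work in the open, unbounded set

$$
\mathcal U=\{u\in V:\|v\|_{L^3}+\|\varphi-\varphi_*\|_{H^2}<r\}.
$$

By (3), the force $(\mu+\chi\sigma)\nabla\varphi$ equals $-\varphi\nabla G'(\varphi)$ up to a gradient. Apply $P$ to the momentum equation, and subtract $\chi B^{-1}$ times the $\sigma$-equation from the $\varphi$-equation. Then (1) becomes

$$
u'+Au=F(u),\tag{7}
$$

where

$$
\begin{aligned}
F_1&=P\big(\operatorname{div}(2(\nu(\varphi)-\nu_*)Dv)-v\cdot\nabla v-\varphi\nabla G'(\varphi)\big),\\
F_2&=B\varphi+\Delta g(\varphi)-v\cdot\nabla\varphi-\alpha(\bar\varphi-c_0)-\chi B^{-1}F_3,\\
F_3&=\sigma-\chi\Delta\varphi-v\cdot\nabla\sigma .
\end{aligned}
$$

A *solution of (7)* means a solution in $H^1_tH\cap L^2_tW\subset C_tV$, on compact time intervals, with values in $\mathcal U$.

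These are exactly the strong solutions of (1) with values in $\mathcal U$. Indeed, in either class $g(\varphi)\in C_tH^3_N\cap H^1_tL^2$. So $B\zeta\in L^2_tH^3_N$ if and only if $\mu\in L^2_tH^3_N$. The other regularity properties are read off from $\varphi=\zeta+\chi B^{-1}\sigma$ and $\mu=B\zeta+g(\varphi)$. The Helmholtz decomposition recovers $p\in L^2_tH^1$.

Suppose $\varphi_s\in\mathcal B$ has mean $c_0$ and $G'(\varphi_s)$ is constant, and put $\sigma_s=\chi\varphi_s+w_*$. Then $\|\varphi_s\|_{H^4}\le C$ by elliptic regularity, and $\mu_s$ is constant by (3). So $(0,\varphi_s,\sigma_s)$ defines a stationary solution $u_s$ of (7), with $\|u_s\|_W\le C$. In particular, the minimizer defines a stationary solution $u_*$.

### The estimate

**Lemma 3.** *For small $r$ and all $u,u_1,u_2\in\mathcal U\cap W$,*

$$
\|F(u_1)-F(u_2)\|_H\le\tfrac14\|u_1-u_2\|_W+C(1+\|u_2\|_W)\|u_1-u_2\|_V,\tag{8}
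$$

$$
\|F_1(u)\|\le\tfrac14\|Sv\|+\|\nabla G'(\varphi)\|.\tag{9}
$$

*Proof.* The Hölder and Sobolev inequalities give

$$
\|\operatorname{div}(aDv)\|\le C\|a\|_{W^{1,6}}\|v\|_{H^2},\quad\|v\cdot\nabla f\|\le C\|v\|_{L^3}\|f\|_{H^2},\quad\|ab\|_{H^1}\le C\|a\|_{H^1}\|b\|_{H^2}.
$$

Split the nonlinear terms as follows, where $f$ is $v$ or $\sigma$:

$$
\begin{aligned}
{}[(\nu(\varphi)-\nu_*)Dv]&=(\nu(\varphi_1)-\nu_*)D[v]+[\nu(\varphi)]Dv_2,\\
[v\cdot\nabla f]&=v_1\cdot\nabla[f]+[v]\cdot\nabla f_2,\\
[v\cdot\nabla\varphi]&=[v]\cdot\nabla(\varphi_1-\varphi_*)+[v]\cdot\nabla\varphi_*+v_2\cdot\nabla[\varphi].
\end{aligned}
$$

Apply the three inequalities to the three lines, in order. In each line the first term contributes at most $Cr\|[u]\|_W$, with $C$ independent of small $r$. The other terms contribute at most $C(1+\|u_2\|_W)\|[u]\|_V$; here we use $\varphi_*\in H^3$.

The latter bound also holds for $\|\Delta[g(\varphi)]\|_{H^1}$, by (6), and for

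$$
\|[\varphi\nabla G'(\varphi)]\|\le\|\nabla[G'(\varphi)]\|+\|[\varphi]\|_{L^\infty}\|\nabla G'(\varphi_2)\|.
$$

The term $B^{-1}[F_3]$ is controlled in $H^1$ by $\|[F_3]\|$. All remaining terms are continuous affine maps from $V$ to $H$. Taking $r$ small proves (8).

The first two product inequalities and $|\varphi|\le1$ also give $\|F_1(u)\|\le Cr\|Sv\|+\|\nabla G'(\varphi)\|$, which proves (9). ∎

From now on $r$ is fixed.

**Lemma 4.** *The difference $z=u_1-u_2$ of two solutions of (7) satisfies*

$$
\frac d{dt}\|z\|_V^2+\frac12\|z\|_W^2\le C(1+\|u_2\|_W^2)\|z\|_V^2.\tag{10}
$$

*Each $u_0\in\mathcal U$ generates a unique maximal solution on an interval $[0,T_*)$. If $T_*<\infty$, then $u(t)$ converges in $V$ to a point of $\partial\mathcal U$ as $t\uparrow T_*$.*

*Proof.* Let $f\in L^2(0,T;H)$ and $z(0)\in V$. Expansion in eigenvectors of $A$ shows that $z'+Az=f$ has a unique solution in $H^1(0,T;H)\cap L^2(0,T;W)\subset C([0,T];V)$, and that

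$$
\frac d{dt}\|z\|_V^2+\|z\|_W^2\le\|f\|_H^2.\tag{11}
$$

Together with (8), this gives (10). Uniqueness follows by Gronwall's lemma.

For existence, give $Z=C([0,T];V)\cap L^2(0,T;W)$ the maximum of its two norms, and let $y(t)=e^{-tA}u_0$. For small $\rho$ and $T$, every $u$ in the ball $\|u-y\|_Z\le\rho$ takes values in $\mathcal U$. By (8) with $u_2=u_*$, we have $F(u)\in L^2(0,T;H)$. Let $\Phi(u)$ solve $z'+Az=F(u)$ with $z(0)=u_0$. By (8) and (11),

$$
\|\Phi(u_1)-\Phi(u_2)\|_Z\le\Big(\tfrac14+C\big(\sqrt T+\|y\|_{L^2(0,T;W)}+\rho\big)\Big)\|u_1-u_2\|_Z,
$$

and $\|\Phi(y)-y\|_Z\le\|F(y)\|_{L^2(0,T;H)}$. Choose first $\rho$ and then $T$ so that the Lipschitz constant is at most $\frac12$ and $\|\Phi(y)-y\|_Z\le\rho/2$. Then $\Phi$ is a contraction of the ball, and its fixed point solves (7).

Suppose $T_*<\infty$. By (10) with $u_2=u_*$, we have $u\in L^2(0,T_*;W)$. By (7) and (8), also $u'\in L^2(0,T_*;H)$. Hence $u\in C([0,T_*];V)$. If $u(T_*)$ belonged to $\mathcal U$, the solution could be continued. ∎

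## 4. Proof of the theorem

Since $\|v_0\|_{L^3}^2\le C\|v_0\|\|\nabla v_0\|$, condition (2) gives $u_0\in\mathcal U$ for small $\eta$. Let $u$ be the maximal solution. All estimates below hold on $[0,T_*)$. We write $o(1)$ for a quantity that tends to $0$ with $\eta$, uniformly in $t$ and in the data.

### Step 1. Energy

Put $m=\bar\varphi-c_0$. Integrating the equations gives $m'=-\alpha m$ and $\bar\sigma=m_2$. Test the equations for $v,\varphi,\sigma$ with $v,\mu,w$, respectively. Since $(v\cdot\nabla\sigma,w)=\chi(v\cdot\nabla\varphi,\sigma)$, the transport terms cancel the capillary force, and

$$
\frac d{dt}\Big(\frac12\|v\|^2+\mathcal F(\varphi,\sigma)\Big)=-\int_\Omega2\nu(\varphi)|Dv|^2-\|\nabla\mu\|^2-\|\nabla w\|^2-\alpha m\int_\Omega\mu .
$$

Here $|\bar\mu|=|\overline{\Psi'(\varphi)}-\chi m_2|\le C$, because $\varphi\in\mathcal B$. Define $e$ and $d\ge0$ by

$$
\begin{aligned}
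e&=\tfrac12\|v\|^2+\mathcal F(\varphi,\sigma)-\mathcal F(\varphi_*,\sigma_*)+K|m|,\\
d^2&=\|\nabla v\|^2+\|\nabla\mu\|^2+\|\nabla w\|^2+\alpha|m| .
\end{aligned}
$$

For a large fixed $K$, we obtain

$$
e'\le-c\,d^2.\tag{12}
$$

The function $\hat\varphi=\varphi-m$ has mean $c_0$. It lies in $\mathcal B$, because $\hat\varphi-\varphi_*=(\varphi-\varphi_*)^\circ$. Moreover, $|G(\varphi)-G(\hat\varphi)|\le C|m|$ and $\bar w=w_*-\chi m$. After enlarging $K$, we therefore have

$$
e=\tfrac12\|v\|^2+\tfrac12\|w^\circ\|^2+\big(G(\hat\varphi)-G(\varphi_*)\big)+R,\qquad|m|\le R\le2K|m|.\tag{13}
$$

All four terms are nonnegative, by (4). By (2) and Poincaré's inequality, $e(0)\le C\eta$, and we take $\eta$ so small that $e(0)\le1$. Thus

$$
\|v\|^2+\|w-w_*\|^2\le Ce\le C\eta,\qquad\int_0^{T_*}d^2\,dt\le C\eta.\tag{14}
$$

### Step 2. The trajectory is short

We have $|m|\le Cd^2$, since either $\alpha>0$ or $m\equiv0$. As $|m|\le1$, also $|m|\le Cd$. By (3),

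$$
\|G'(\hat\varphi)^\circ\|\le C\|\nabla(\mu+\chi w)\|+C|m|\le Cd.
$$

Apply (5) to the third term of (13). To the other three, apply $x^{1-\kappa}\le x^{1/2}$ for $0\le x\le1$. This gives $e^{1-\kappa}\le Cd$. By (12), as long as $e>0$,

$$
-(e^\kappa)'\ge c\,d,\qquad e'\le-c\,e^{2-2\kappa}.
$$

If $e$ reaches $0$, then $e$ and $d$ vanish from that time on. The $\varphi$-equation gives

$$
\|\varphi'\|_{H^{-1}}\le\|\varphi v\|+\|\nabla\mu\|+C\alpha|m|\le Cd.
$$

Integrating, we obtain for $0\le s\le t<T_*$

$$
\|\varphi(t)-\varphi(s)\|_{H^{-1}}\le Ce(s)^\kappa,\qquad e(t)\le C(1+t)^{-1/(1-2\kappa)}.\tag{15}
$$

Taking $s=0$ shows $\|\varphi-\varphi_*\|_{H^{-1}}=o(1)$. Since $\mathcal B$ is bounded in $H^2$, interpolation gives $\|\varphi-\varphi_*\|=o(1)$. Then (14) gives $\|\sigma-\sigma_*\|=o(1)$.

### Step 3. The velocity stays small in $L^3$

Put $a=\|v\|^2$ and $b=(Sv,v)\le\|v\|\|Sv\|$. From $v'+Sv=F_1$,

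$$
a'\le2\|F_1\|\|v\|,\qquad b'\le2\|F_1\|\|Sv\|-2\|Sv\|^2 .
$$

Using (9), then (3) and (14), we find

$$
\begin{aligned}
(ab)'&\le a\|Sv\|\big(4\|F_1\|-2\|Sv\|\big)\le a\|Sv\|\big(4\|\nabla G'(\varphi)\|-\|Sv\|\big)\\
&\le4a\|\nabla G'(\varphi)\|^2\le C\eta\,d^2 .
\end{aligned}
$$

Since $b\simeq\|\nabla v\|^2$, (2) and (14) yield $\|v\|_{L^3}^4\le Cab\le C\eta^2$.

### Step 4. The phase field stays close in $H^2$

By Steps 2 and 3,

$$
\ell:=\|v\|_{L^3}+\|\varphi-\varphi_*\|+\|\sigma-\sigma_*\|=o(1).
$$

Put $\xi=\zeta-\zeta_*$. Then $\|\xi\|\le C\ell$ and $\|\varphi-\varphi_*\|_{H^2}\le C(\|B\xi\|+\ell)$.

We estimate $\xi'+B^2\xi=F_2(u)-F_2(u_*)$ in $L^2$. The two transport terms satisfy

$$
\|v\cdot\nabla\varphi\|\le C\|v\|_{L^3}\le C\ell,\qquad\|B^{-1}(v\cdot\nabla\sigma)\|\le C\|v\|_{L^3}\|\sigma\|\le C\ell .
$$

The second bound follows from $(B^{-1}(v\cdot\nabla\sigma),f)=-(\sigma v,\nabla B^{-1}f)$. The other terms of $F_2$ are Lipschitz functions of $(\varphi,\sigma)\in\mathcal B\times L^2$ with values in $L^2$. Testing with $B^2\xi$ therefore gives

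$$
\frac d{dt}\|B\xi\|^2+\|B^2\xi\|^2\le C\|B\xi\|^2+C\ell^2 .
$$

Since $\|B\xi\|^2\le\|\xi\|\|B^2\xi\|$, Young's inequality turns this into

$$
\frac d{dt}\|B\xi\|^2+\|B\xi\|^2\le C\ell^2 .
$$

As $\|B\xi(0)\|\le C\eta$, we conclude that $\|B\xi\|=o(1)$. Hence $\|\varphi-\varphi_*\|_{H^2}=o(1)$.

### Step 5. Proof of (a)

Choose $\eta$ so small that, on $[0,T_*)$,

$$
\|v\|_{L^3}+\|\varphi-\varphi_*\|_{H^2}+\|\sigma-\sigma_*\|\le\min\{\epsilon,r/2\}.\tag{16}
$$

Then $u$ cannot converge to a point of $\partial\mathcal U$, so $T_*=\infty$ by Lemma 4. The bound $|\varphi|\le1-\delta$ holds because $\varphi\in\mathcal B$.

Any other strong solution with the same data is continuous in $V$. If it agrees with $u$ on $[0,t_0]$, it stays in the open set $\mathcal U$ slightly beyond $t_0$. By Lemma 4 it agrees with $u$ there too. So it agrees with $u$ for all time. This proves (a).

### Step 6. Proof of (b)

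By (15), $\varphi(t)$ converges in $H^{-1}$ to some $\varphi_\infty$. By (16), $\varphi_\infty\in\mathcal B$ and the convergence also holds in $H^1$. Since $e\to0$, (13) gives $\bar\varphi_\infty=c_0$ and $G(\varphi_\infty)=G(\varphi_*)$.

By (4), $\varphi_\infty$ minimizes $G$ in the open ball $\mathcal B$ under the mass constraint. Hence $G'(\varphi_\infty)$ is constant. With $\sigma_\infty=\chi\varphi_\infty+w_*$, we obtain a stationary solution $u_\infty$ satisfying $\|u_\infty\|_W\le C$.

Put $z=u-u_\infty$. By (14) and (15),

$$
|z|:=\|v\|+\|\varphi-\varphi_\infty\|_{H^{-1}}+\|\sigma-\sigma_\infty\|_{H^{-1}}\le Ce^\kappa\le C(1+t)^{-\kappa/(1-2\kappa)} .
$$

Here $|\cdot|$ is a continuous norm on $V$. Inequality (10) with $u_2=u_\infty$ and Ehrling's lemma give

$$
\frac d{dt}\|z\|_V^2+\|z\|_V^2\le C|z|^2 .
$$

Therefore

$$
\|z(t)\|_V^2\le\exp(-t)\|z(0)\|_V^2+C(1+t)^{-2\kappa/(1-2\kappa)},
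$$

which is (b). ∎

**Remark.** If the local minimizer is strict, (a) also holds for $\alpha=0$ and $\bar\varphi_0\ne c_0$. In the proof of (a), the mass condition serves only to obtain $\|\varphi-\varphi_*\|=o(1)$ in Step 2. For a strict minimizer and small $r$, $\varphi_*$ is the only minimizer of $G$ on $\{\varphi\in\overline{\mathcal B}:\bar\varphi=c_0\}$. This set is compact in $H^1$, and $G$ is $H^1$-continuous on it. The bound $G(\hat\varphi)-G(\varphi_*)+|m|\le C\eta$ from Step 1 then gives the same conclusion.

## References

1. J. He, H. Wu, *On a Navier–Stokes–Cahn–Hilliard system for viscous incompressible two-phase flows with chemotaxis, active transport and reaction*, Math. Ann. 389 (2024); arXiv:2212.06613.
2. H. Abels, *On a diffuse interface model for two-phase flows of viscous, incompressible fluids with matched densities*, Arch. Ration. Mech. Anal. 194 (2009), 463–506.
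3. L. Zhao, H. Wu, H. Huang, *Convergence to equilibrium for a phase-field model for the mixture of two incompressible fluids*, Commun. Math. Sci. 7 (2009), 939–962.
4. J. He, H. Wu, *Regularity propagation of global weak solutions to a Navier–Stokes–Cahn–Hilliard system for incompressible two-phase flows with chemotaxis and active transport*, arXiv:2408.09514.
5. F.-H. Lin, C. Liu, *Nonparabolic dissipative systems modeling the flow of liquid crystals*, Comm. Pure Appl. Math. 48 (1995), 501–537.
6. A. Giorgini, M. Grasselli, H. Wu, *The Cahn–Hilliard–Hele–Shaw system with singular potential*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018), 1079–1118.
7. H. Garcke, M. Lv, H. Wu, *On a thermodynamically consistent diffuse interface model for incompressible two-phase flows with unmatched densities: Energy equality and Lyapunov stability*, arXiv:2603.26020.
8. M. Grasselli, B. Ouyang, H. Wu, *Strong solutions to the Cahn–Hilliard–Darcy–Forchheimer system for incompressible two-phase flows with a soluble surfactant*, arXiv:2611.17668.
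9. S. Łojasiewicz, *Une propriété topologique des sous-ensembles analytiques réels*, in Les Équations aux Dérivées Partielles, CNRS, Paris, 1963, 87–89; and *Ensembles semi-analytiques*, IHÉS notes, 1965.
10. L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math. 118 (1983), 525–571.
11. J. Leray, *Sur le mouvement d'un liquide visqueux emplissant l'espace*, Acta Math. 63 (1934), 193–248.
12. H. Abels, J. Weber, *Local well-posedness of a quasi-incompressible two-phase flow*, J. Evol. Equ., doi:10.1007/s00028-020-00646-2.
13. H. Sohr, *The Navier–Stokes Equations: An Elementary Functional Analytic Approach*, Birkhäuser, 2001, Chapters II and III.
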